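\documentclass[reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{nb}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\re}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\LL}{\mathscr L}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\TT}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathbf P}
\newcommand{\ts}{\theta_\star}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\jb}[1]{\langle #1\rangle}
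\newcommand{\av}[1]{[\![#1]\!]}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}

\begin{document}

\title[A short proof of the viscoelastic hydrodynamic limit]{A short proof of the hydrodynamic limit for viscoelastic granular gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alonso, Lods and Tristani derived a forced incompressible Navier--Stokes--Fourier system from the Boltzmann equation for viscoelastic hard spheres in self-similar variables. We give a short, self-contained proof of their theorem, in the same spaces and with ill-prepared data. Inelastic collisions are compared with elastic ones by a single change of variables, the energy estimate with Gaussian weight involves elastic collisions only, and the nonlinear analysis reduces to two scalar differential inequalities. The only outside input from kinetic theory is the classical Hilbert--Grad description of the elastic linearized operator. The argument needs fewer hypotheses and gives a better decay rate. We also correct a constant in the limiting temperature equation.
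\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every collision in a granular gas destroys a fraction of the kinetic energy. For viscoelastic grains this fraction vanishes with the impact speed, so the gas becomes more elastic as it cools, and one expects a fluid description close to the classical one. Alonso, Lods and Tristani \cite{ALT} made this precise. In suitable self-similar variables, small fluctuations of a Maxwellian exist globally, decay uniformly in the Knudsen number, and converge to a solution of a forced Navier--Stokes--Fourier system. The purpose of this paper is to give a simpler proof of that result, \cite[Theorem 1.1]{ALT}.

\subsection{The Boltzmann equation for granular gases}
The restitution coefficient is a non-increasing function $\re:[0,\infty)\to[0,1]$ such that $r\mapsto r\,\re(r)$ is non-decreasing and
\begin{equation}\label{hyp:e}
|\re(r)-1+\mathfrak a_0r^\g|\le \mathfrak b_0r^{\bar\g}\quad(r\ge0),\qquad\text{for some }\ \mathfrak a_0,\mathfrak b_0,\g>0,\quad \bar\g>\tfrac32\g .
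\end{equation}
The collision kernel is $B(w,n)=|w|\,b_0(n\cdot w/|w|)$, where $b_0$ is measurable, even, not a.e.\ zero, and
\begin{equation}\label{hyp:b}
0\le b_0(z)\le C|z|,\qquad z\in[-1,1].
\end{equation}
These conditions are implied by those of \cite[Sections 2.1--2.2]{ALT}. Evenness is no restriction, since $n$ and $-n$ describe the same collision. True viscoelastic spheres have $\g=\frac15$ and $\bar\g=\frac25$.

For $\ell\ge0$, $v,v_*\in\R^3$ and $n\in\Sp^2$, put
\[
w=v-v_*,\quad r=w\cdot n,\quad s=\tfrac12\big(1-\re(\ell|r|)\big)r,\qquad y^1_\ell=(r-s)n,\quad y^2_\ell=w-y^1_\ell .
\]
A collision with restitution coefficient $\re(\ell\,\cdot)$ produces the velocities
\begin{equation}\label{eq:post}
v'=v-y^1_\ell=v_*+y^2_\ell,\qquad v_*'=v-y^2_\ell=v_*+y^1_\ell .
\end{equation}
It preserves $v+v_*$ and lowers $|v|^2+|v_*|^2$ by $\frac12(1-\re(\ell|r|)^2)r^2$. The symmetric collision operator $\Q_\ell$ is defined by
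\begin{equation}\label{eq:weak}
\int\Q_\ell(f,g)\psi\dd v=\frac12\int B\,f(v)g(v_*)\big[\psi(v')+\psi(v_*')-\psi(v)-\psi(v_*)\big]\dd n\dd v_*\dd v .
\end{equation}
In this notation the \emph{elastic} operator is $\Q_0$. The gas with Knudsen number $\e\in(0,1]$ obeys
\begin{equation}\label{eq:BE}
\e^2\partial_tF_\e+\e\,v\cdot\nabla_xF_\e=\Q_1(F_\e,F_\e),\qquad (x,v)\in\T^3\times\R^3,
\end{equation}
where $\T^3$ carries the normalized Lebesgue measure.

\subsection{Related literature and strategy}
We know of no proof of the theorem other than that of \cite{ALT}. That proof builds on the treatment of constant restitution in \cite{ALT0}, to which it refers for hypocoercivity, for the construction of solutions and for most of the passage to the limit. It also uses the continuity estimates for $\Q_\ell$ of \cite{AL}, the decomposition of the linearized operator of \cite{GMM}, and bounds on the inelastic bilinear operator with Gaussian weight. It closes through a chain of nested integral inequalities. We invoke none of these results.

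We do use several known ideas. The scaling and the separate treatment of the total energy are those of \cite{ALT}. Splitting the unknown into a part with polynomial tails and a part with Gaussian tails comes from \cite{GMM,BMM}, with a precursor in \cite{Ca}. Sending the quadratic growth caused by a velocity drift to the polynomial part is done in \cite{DL,ALT0,ALT}. Our hypocoercive norm is a version of the thirteen-moment construction of \cite{Ka}; see also \cite{Guo}. The fluxes are identified as in \cite{BGL}, and acoustic waves are removed by the argument of \cite{LM}.

The proof is shortened at four places.
\begin{enumerate}[a)]
\item \textit{\textbf{Comparison with elastic collisions.}} Each displacement $y^j_\ell$ is the elastic displacement of a rotated and dilated configuration. This gives $\Q_\ell-\Q_0=O(\ell^\g)$ when one argument is smooth and the other merely integrable (Lemma \ref{lem:diff}). A plain velocity truncation then decomposes the linearized operator.
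\item \textit{\textbf{An elastic, linear auxiliary equation.}} The Gaussian part of the solution is defined from the solution itself, by a linear equation without inelastic terms. Of the nonlinearity, only the elastic interaction of the macroscopic parts enters it. No trilinear estimate with Gaussian weight is needed, and no coupled nonlinear system has to be solved.
\item \textit{\textbf{Two scalar inequalities.}} One corrector of Chapman--Enskog type makes the singular source small. The whole a priori estimate then follows from \eqref{eq:N} and \eqref{eq:Eineq}.
\item \textit{\textbf{Identification of the limit.}} The constitutive laws are read off the auxiliary equation. This avoids pointwise bounds on the inverse of the linearized operator.
\end{enumerate}

\subsection{Self-similar change of variables}
Fix $\ts,\mathfrak b_1>0$ and let $\M(v)=(2\pi\ts)^{-3/2}e^{-|v|^2/2\ts}$. Set
\begin{equation}\label{def:a1}
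\mathfrak c=\frac{\mathfrak a_0}2\int_{\Sp^2}b_0(n_1)|n_1|^{2+\g}\dd n,\qquad
\mathfrak a_1=\frac{\mathfrak c}{6\ts}\iint\M(v)\M(v_*)|v-v_*|^{3+\g}\dd v\dd v_* .
\end{equation}
As in \cite[Section 2.4]{ALT}, $\mathfrak a_1$ is the constant for which the drift below compensates the cooling of $\M$ at leading order. For hard spheres, $b_0(z)=|z|/2\pi$, one finds $\mathfrak c=\mathfrak a_0/(4+\g)$ and the value of $\mathfrak a_1$ given there. Write
\begin{equation}\label{eq:scal}
\begin{gathered}
F_\e(t,x,v)=V_\e(t)^3\,(\M+\e h_\e)\big(\tau_\e(t),x,V_\e(t)v\big),\\
V_\e(t)=\e^{-\frac2\g}\big(\mathfrak b_1+(1+\g)\mathfrak a_1\e^{\frac2\g}t\big)^{\frac1{1+\g}},\qquad \tau_\e(t)=\int_0^tV_\e^{-1}.
\end{gathered}
\end{equation}
With $\LL_\ell=2\Q_\ell(\M,\cdot)$, equation \eqref{eq:BE} becomes
\begin{equation}\label{eq:h}
\TT h_\e=\e^{-2}\LL_\ell h_\e+\e^{-1}\Q_\ell(h_\e,h_\e)+S_\e,\qquad h_\e(0)=h^\e_\ini,
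\end{equation}
where
\[
\TT h=\partial_th+\e^{-1}v\cdot\nabla_xh+\xi\dv_v(vh),\qquad
S_\e=\e^{-3}\Q_\ell(\M,\M)-\e^{-1}\xi\dv_v(v\M).
\]
Here $\xi(t)=\mathfrak a_1\big(\mathfrak b_1^{\g/(1+\g)}+\g\mathfrak a_1t\big)^{-1}$ and $\ell=\ell_\e(t)$ satisfy
\begin{equation}\label{eq:xi}
\xi'=-\g\xi^2,\qquad \mathfrak a_1\ell^\g=\e^2\xi .
\end{equation}
The data are normalized as in \cite{ALT}:
\begin{gather}
\iint h^\e_\ini\dd v\dd x=0,\qquad \iint v\,h^\e_\ini\dd v\dd x=0,\label{eq:norm1}\\
\lim_{\e\to0}\iint|v|^2h^\e_\ini\dd v\dd x=0.\label{eq:norm2}
\end{gather}

\subsection{Notations and definitions}
Fix $m>\frac32$ and $q\ge3+\g$, and recall that $H^m=H^m(\T^3)$ is an algebra. With $\jb v=(1+|v|^2)^{1/2}$, define the spaces $\E_k$ ($k\ge0$) and $\HH$ by
\[
\|h\|_{\E_k}=\int\|h(\cdot,v)\|_{H^m}\jb v^{q+k}\dd v,\qquad
\|h\|_\HH^2=\int\|h(\cdot,v)\|_{H^m}^2\M^{-1}\dd v .
\]
We put $\E=\E_0$. By the Cauchy--Schwarz inequality, $\HH\hookrightarrow\E_k$ for every $k$. The subspace of $\HH$ formed by functions of $v$ alone is $\HH_v$.

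Let $\av h=\int h\dd v$. The macroscopic fields of $h$ are
\[
\varrho=\av h,\qquad u=\ts^{-1}\av{vh},\qquad \vartheta=(3\ts^2)^{-1}\av{(|v|^2-3\ts)h},
\]
and we set
\[
\pi h=\Big(\varrho+u\cdot v+\tfrac12\vartheta\,(|v|^2-3\ts)\Big)\M,\qquad h^\perp=h-\pi h,\qquad \PP h=\int_{\T^3}\pi h\dd x .
\]
Both $\pi$ and $\PP$ are orthogonal projections in $\HH$ and are bounded from $\E$ to $\HH$. The Leray projector is $\mathcal P$. With $\bm A=v\otimes v-\frac13|v|^2\mathrm{Id}$ and $\bm b=\frac12(|v|^2-5\ts)v$, the elastic transport coefficients are
\begin{equation}\label{def:nu}
\nu_0=-\tfrac1{10}\av{\bm A:\LL_0^{-1}(\bm A\M)}>0,\qquad \nu_1=-\tfrac2{15}\av{\bm b\cdot\LL_0^{-1}(\bm b\M)}>0 ;
\end{equation}
see Proposition \ref{prop:grad}. Finally,
\[
\beta=\min\big(\bar\g/\g-1,\,1\big)\in\big(\tfrac12,1\big].
\]
Equations hold in the sense of distributions. Positive constants $c,C$, and those implicit in $\lesssim$, may depend on $\re,b_0,\ts,\mathfrak b_1,m,q$, but not on $\e$, $\ell$ or $t$.

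\subsection{Main results}

\begin{theo}\label{theo:main}
There are $\e_0,\alpha_0,C>0$, and numbers $\delta_\e\in(0,1]$ tending to $0$ with $\e$, such that the following holds.

\smallskip\noindent
\textup{(i)} If $\e\in(0,\e_0)$, $\|h^\e_\ini\|_\E\le\alpha_0$ and \eqref{eq:norm1} holds, then \eqref{eq:h} has a unique solution $h_\e\in\mathcal C([0,\infty);\E)\cap L^1_{\rm loc}([0,\infty);\E_1)$, and
\begin{equation}\label{eq:decay}
\|h_\e(t)\|_\E\le C\big(\|h^\e_\ini\|_\E+\delta_\e\big)(1+t)^{-\beta},\qquad t\ge0 .
\end{equation}

\noindent
\textup{(ii)} Assume also \eqref{eq:norm2}. Then $h_\e=h^0_\e+h^1_\e$ where, for every $T>0$ and along a subsequence,
\[
\|h^0_\e\|_{L^1(0,T;\E_1)}\le C_T\,\e^2,\qquad h^1_\e\rightharpoonup\bm h=\pi\bm h\quad\text{weakly in }L^2(0,T;\HH).
\]
The macroscopic fields $(\varrho,u,\vartheta)$ of $\bm h$ belong to $L^\infty(0,T;H^m)\cap\mathcal C([0,T];L^2)$ and solve
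\begin{equation}\label{eq:NSF}
\begin{cases}
\partial_tu-\dfrac{\nu_0}{\ts}\Delta_xu+\ts\,u\cdot\nabla_xu+\nabla_xp=\xi(t)\,u,\\[8pt]
\partial_t\vartheta-\dfrac{\nu_1}{\ts^2}\Delta_x\vartheta+\ts\,u\cdot\nabla_x\vartheta=\dfrac{3(1-\g)}5\,\xi(t)\,\vartheta,\\[8pt]
\dv_xu=0,\qquad\varrho+\ts\vartheta=0 .
\end{cases}
\end{equation}
The initial values of $u$ and $\vartheta$ are the limits in $L^2$ of $\ts^{-1}\mathcal P\av{vh^\e_\ini}$ and $(5\ts^2)^{-1}\av{(|v|^2-5\ts)h^\e_\ini}$.
\end{theo}

\begin{nb}
In \cite[Theorem 1.1]{ALT} the coefficient of $\xi\vartheta$ is printed as $\frac32(1-\g)\ts^2$. This is a slip. Section 5.2 of that paper finds the forcing term $\frac2{5\ts^2}\mathscr J_0$, where $\mathscr J_0=\frac32(1-\g)\ts^2\xi\vartheta$ once $\varrho=-\ts\vartheta$, and the prefactor is dropped in the final statement. With it restored, the two systems agree.
\end{nb}

\begin{nb}
Since $\beta>\frac12$, estimate \eqref{eq:decay} contains the rate $(1+t)^{-1/2}$ of \cite[Theorem 1.1]{ALT}. When $\bar\g\ge2\g$, as for true viscoelastic spheres, it gives $(1+t)^{-1}$, which improves the rate $(1+t)^{-1+\delta}$ stated in \cite[Theorem 5.1]{ALT}. When $\bar\g<2\g$, no exponent larger than $\beta$ is possible in general; see Section \ref{sec:haff}. Moreover $\mathfrak b_1$ is arbitrary here, whereas \cite{ALT} needs $\xi(0)$ to be small.
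\end{nb}

\subsection{Outline of the paper}
Section \ref{sec:coll} treats the collision operator and Section \ref{sec:lin} the linear estimates. The a priori bound is proved in Section \ref{sec:nonlin}, and Theorem \ref{theo:main} in Section \ref{sec:hydro}. Section \ref{sec:haff} discusses Haff's law and the decay rate.

\emph{From now on $\ts=1$.} This is no loss of generality. Passing to the variables $(\sqrt{\ts}\,t,x,v/\sqrt{\ts})$ preserves \eqref{def:a1}, \eqref{eq:h} and \eqref{eq:xi}, with $\re$ replaced by $\re(\sqrt{\ts}\,\cdot)$ and $(\xi,\mathfrak a_1)$ divided by $\sqrt{\ts}$. It turns $(u,\vartheta,\nu_0,\nu_1)$ into $(\ts^{1/2}u,\ts\vartheta,\ts^{-3/2}\nu_0,\ts^{-5/2}\nu_1)$, and hence \eqref{eq:NSF} into the same system with $\ts=1$.

\section{Estimates on the collision operator}\label{sec:coll}

\subsection{Classical facts}
Let $\bar b=\int_{\Sp^2}b_0(n_1)\dd n$. The collision frequency $\nu(v)=\bar b\int|v-v_*|\M(v_*)\dd v_*$ is comparable to $\jb v$, and $\nu(v)\ge\bar b|v|$ by Jensen's inequality. We write $\LL_\ell=K_\ell-\nu$. The following is due to Hilbert and Grad; see \cite{Gr} and \cite[Chapter 7]{CIP}.

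\begin{prop}\label{prop:grad}
The operator $K_0$ is compact on $\HH_v$. It has an integral kernel bounded by $C_R|v-v_*|^{-1}$ for $|v|,|v_*|\le R$. The operator $\LL_0$, with domain $\{g:\nu g\in\HH_v\}$, is self-adjoint and commutes with the action of $O(3)$. Its null space\footnote{This remains true if $b_0$ vanishes on a set of positive measure. If $\LL_0(\varphi\M)=0$, then $\varphi(v)+\varphi(v_*)$, as a function of $w/|w|$, is fixed by convolution with a zonal probability density on $\Sp^2$. By the Funk--Hecke formula it is constant, so $\varphi$ is a collision invariant.} is $\pi\HH_v$, and there is $\lambda_0>0$ such that $(\LL_0g,g)_{\HH_v}\le-\lambda_0\|g^\perp\|_{\HH_v}^2$ in the sense of forms.
\end{prop}

For $a=\varphi\M\in\pi\HH_v$, the term of order $t^2$ in $\Q_0(\M e^{t\varphi},\M e^{t\varphi})=0$ gives $2\Q_0(a,a)=-\LL_0(a^2/\M)$, as in \cite{BGL}. Since $\pi\HH_v$ has finite dimension,
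\begin{equation}\label{eq:Qmacro}
\Q_0(\pi h,\pi h)=-\tfrac12\LL_0\big((\pi h)^2/\M\big),\qquad\|\Q_0(\pi h,\pi h)\|_\HH\lesssim\|h\|_\E^2 .
\end{equation}

It suffices to prove our bounds on collision operators for functions of $v$ alone. Indeed, a bounded linear map from a weighted $L^1_v$ space to a weighted $L^1_v$ or $L^2_v$ space acts with the same norm on $H^m$-valued functions, as one checks on simple functions. The same holds up to a constant for bilinear maps, because $H^m$ is an algebra.

For fixed $(w,n)$ the maps $v\mapsto v'$ and $v\mapsto v_*'$ are translations, so \eqref{eq:weak} does define a function. Collisions do not increase the energy, so $\jb{v'}+\jb{v_*'}\lesssim\jb v+\jb{v_*}$. Hence, for each $k\ge0$,
\begin{equation}\label{eq:bil}
\|\Q_\ell(f,g)\|_{\E_k}\lesssim\|f\|_{\E_{k+1}}\|g\|_\E+\|f\|_\E\|g\|_{\E_{k+1}} .
\end{equation}
Lastly, \eqref{hyp:e} and $0\le\re\le1$ give, for all $r\ge0$,
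\begin{equation}\label{eq:e}
1-\re(r)\lesssim r^\g,\qquad|1-\re(r)-\mathfrak a_0r^\g|+(1-\re(r))^2\lesssim r^{(1+\beta)\g}.
\end{equation}

\subsection{The difference between inelastic and elastic collisions}

\begin{lem}\label{lem:diff}
Let $k=q+\g+3$. For every Schwartz function $a=a(v)$ and every $\ell\ge0$,
\[
\|\Q_\ell(h,a)-\Q_0(h,a)\|_\E\le C_a\,\ell^\g\,\|h\|_{\E_{k+3}} .
\]
\end{lem}

\begin{proof}
By \eqref{eq:post} and \eqref{eq:weak}, it suffices to show that for $|\psi|\le\jb\cdot^q$, $v\in\R^3$ and $j=1,2$,
\begin{equation}\label{eq:goal}
\Big|\int B\,a(v-w)\big[\psi(v-y^j_\ell)-\psi(v-y^j_0)\big]\dd w\dd n\Big|\lesssim\ell^\g\jb v^{q+k+3}.
\end{equation}
By evenness in $n$ we may restrict to $w\cdot n>0$. Write $w=R(\cos\phi\;n+\sin\phi\;\omega)$, with $R>0$, $\phi\in(0,\frac\pi2)$ and $(n,\omega)$ an orthonormal pair. Then
\[
B\dd w\dd n=R^3\,b_0(\cos\phi)\sin\phi\dd R\dd\phi\dd\omega\dd n .
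\]
The measure $\mathrm d\omega\dd n$ is a Haar measure on $SO(3)$. It is therefore unchanged when each pair is rotated in its own plane by a fixed angle.

Fix $\phi$. Put $\mu=\frac12(1-\re(\ell R\cos\phi))$ and $\tau=\mu\cot\phi$, so that
\[
y^1_\ell=(1-\mu)R\cos\phi\;n,\qquad y^2_\ell=R\sin\phi\,(\omega+\tau n).
\]
Thus $y^j_\ell=\lambda\,Oy^j_0$. For $j=1$, $\lambda=1-\mu$ and $O=\mathrm{Id}$. For $j=2$, $\lambda=\sqrt{1+\tau^2}$ and $O$ is the rotation of angle $\arctan\tau$ in the plane of $(n,\omega)$.

The two monotonicity assumptions on $\re$ show that $R\mapsto R\mu$ is Lipschitz, with $\mu\le\partial_R(R\mu)\le\frac12$. Let $\Phi(R)=\lambda R$, which equals $R-R\mu$ or $\sqrt{R^2+(R\tau)^2}$. In both cases $\Phi$ is a Lipschitz bijection of $(0,\infty)$, both $\lambda$ and $\Phi'$ are at least $\frac12$, and
\[
\max\big(|\lambda-1|,\ |\Phi'-1|,\ \tau\big)\le\varkappa:=\frac{\partial_R(R\mu)}{\sin\phi}.
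\]
In the elastic term of \eqref{eq:goal}, substitute $(\Phi(R),On,O\omega)$ for $(R,n,\omega)$. This replaces $w$ by $\lambda Ow$ and $y^j_0$ by $y^j_\ell$. With $W(w)=|w|^3a(v-w)$, the integral becomes
\[
\int\big[W(w)-\Phi'\,W(\lambda Ow)\big]\,\psi(v-y^j_\ell)\,b_0(\cos\phi)\sin\phi\dd R\dd\phi\dd\omega\dd n .
\]
We have $|W|+|\nabla W|\lesssim\jb v^{k+3}\jb w^{-k}$. Rotating and then dilating joins $w$ to $\lambda Ow$ by a path of length at most $2\varkappa R$ that stays in $\{|\cdot|\ge R/2\}$. So the bracket is $O\big(\varkappa\jb v^{k+3}(1+R)^{1-k}\big)$. Since $|y^j_\ell|\le R$ and $b_0$ is bounded, the integral is at most $C\jb v^{q+k+3}$ times
\[
\sup_\phi\int_0^\infty\frac{\partial_R(R\mu)}{(1+R)^{\g+2}}\dd R=(\g+2)\sup_\phi\int_0^\infty\frac{R\mu}{(1+R)^{\g+3}}\dd R\lesssim\ell^\g ,
\]
where the last step uses \eqref{eq:e}.
\end{proof}

\subsection{Energy dissipation and the source term}
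Taking $\psi=|v|^2$ in \eqref{eq:weak} gives
\begin{equation}\label{eq:Psi}
\av{|v|^2\Q_\ell(f,g)}=-\iint f(v)g(v_*)\Psi_\ell(w)\dd v\dd v_*,\qquad
\Psi_\ell=\frac14\int_{\Sp^2}B\,\big(1-\re(\ell|r|)^2\big)r^2\dd n .
\end{equation}
By \eqref{eq:e},
\begin{equation}\label{eq:Psi2}
0\le\Psi_\ell(w)\lesssim\ell^\g|w|^{3+\g},\qquad
\big|\Psi_\ell(w)-\mathfrak c\,\ell^\g|w|^{3+\g}\big|\lesssim\ell^{(1+\beta)\g}|w|^{3+(1+\beta)\g}.
\end{equation}
Next we expand the source. For constant restitution, the derivative of the collision operator with respect to the inelasticity is studied in \cite{MM}.

\begin{lem}\label{lem:source}
There is $\bar S\in\HH_v$ with $\pi\bar S=0$ such that $\|S_\e-\e^{-1}\xi\bar S\|_\E\lesssim\e^{2\beta-1}\xi^{1+\beta}$.
\end{lem}

\begin{proof}
When $f=g=\M$, the two gain terms in \eqref{eq:weak} are equal. Translate $v$ at fixed $(w,n)$ and subtract $\Q_0(\M,\M)=0$. This gives
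\[
\Q_\ell(\M,\M)(v)=\int B\,\big[G(v-sn)-G(v)\big]\dd w\dd n,\qquad G(v)=\M(v+rn)\M(v+rn-w).
\]
In terms of the reflected vector $w'=w-2rn$,
\[
G(v)=(2\pi)^{-3}e^{-|v-w'/2|^2-|w|^2/4}=\M(v)\M(v-w').
\]
The first expression shows that the $\E$-norms of $\nabla G$ and $\nabla^2G$, translated by at most $|w|$, are $O(e^{-|w|^2/8})$. Taylor's formula and \eqref{eq:e} therefore give
\[
\|\Q_\ell(\M,\M)-\ell^\g\dot\Q\|_\E\lesssim\ell^{(1+\beta)\g},\qquad
\dot\Q:=-\frac{\mathfrak a_0}2\int B\,r|r|^\g\,n\cdot\nabla G\dd w\dd n .
\]
The second expression gives $|\dot\Q|\lesssim\jb v^{3+\g}\M$. So $\bar S=\mathfrak a_1^{-1}\dot\Q-\dv_v(v\M)$ belongs to $\HH_v$, and the estimate follows from \eqref{eq:xi}.

As the limit of $\ell^{-\g}\Q_\ell(\M,\M)$, the function $\dot\Q$ has zero mass and momentum. Also $\av{|v|^2\dot\Q}=-6\mathfrak a_1$, by \eqref{eq:Psi2} and \eqref{def:a1}. The corresponding moments of $\dv_v(v\M)$ are $0$, $0$ and $-6$. Hence $\pi\bar S=0$.
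\end{proof}

\section{The linearized operator}\label{sec:lin}

\subsection{Decomposition of $\LL_\ell$}

\begin{lem}\label{lem:split}
There are $\kappa_0\in(0,1)$, $\ell_0>0$ and a bounded operator $\A:\E\to\HH$ such that
\[
\|(K_\ell-\A)h\|_\E\le\kappa_0\|\nu h\|_\E,\qquad 0\le\ell\le\ell_0 .
\]
\end{lem}

\begin{proof}
For large velocities we use a Povzner argument. Since $s/r\in[0,\frac12]$,
\[
|y^1_\ell|^2+|y^2_\ell|^2\le|w|^2,\qquad|y^1_\ell|^2\le r^2,\qquad|y^2_\ell|^2\le|w|^2-\tfrac34r^2 .
\]
With $z=r/|w|$, it follows that $|y^1_\ell|^q+|y^2_\ell|^q\le\max(z^2,1-\frac34z^2)^{\frac q2-1}|w|^q$. As $q>2$, there is $\kappa_1<1$, independent of $\ell$, such that
\[
\int_{\Sp^2}B\,\big(|y^1_\ell|^q+|y^2_\ell|^q\big)\dd n\le\kappa_1\bar b\,|w|^{q+1}.
\]
For $|y|\le|w|$ one has $\jb{v_*+y}^q\le|y|^q+C\jb{v_*}^q\jb v^{q-1}$. So \eqref{eq:post} and \eqref{eq:weak} yield
\begin{align*}
\|K_\ell h\|_\E&\le\int|h(v)|\,B\,\M(v_*)\big(\jb{v'}^q+\jb{v_*'}^q+\jb{v_*}^q\big)\dd n\dd v_*\dd v\\
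&\le\int|h(v)|\,\big(\kappa_1\nu(v)+C\big)\jb v^q\dd v .
\end{align*}
Fix $\kappa_0\in(\kappa_1,1)$, and $R_1$ such that $\kappa_1\nu+C\le\kappa_0\nu$ for $|v|>R_1$. Define
\[
\A h=\mathbf 1_{|v|\le R_2}\,K_0\big(\mathbf 1_{|v|\le R_1}h\big),
\]
with $R_2$ to be chosen. The required bound holds if $h$ is supported in $\{|v|>R_1\}$. If $h$ is supported in $\{|v|\le R_1\}$, then Lemma \ref{lem:diff} and \eqref{eq:bil} give
\[
\|(K_\ell-\A)h\|_\E\le\|(\LL_\ell-\LL_0)h\|_\E+R_2^{-1}\|K_0h\|_{\E_1}\le C_{R_1}\big(\ell^\g+R_2^{-1}\big)\|\nu h\|_\E ,
\]
and we take $R_2$ large and $\ell_0$ small. The norm $\|\nu h\|_\E$ is additive over the two regions, so the bound holds for all $h$. Finally, $\A$ maps $L^1_v$ to $\HH_v$ by Proposition \ref{prop:grad} and Minkowski's inequality, because $|v|^{-1}\in L^2_{\rm loc}(\R^3)$.
\end{proof}

By \eqref{eq:xi}, $\ell_\e(t)\le\ell_0$ for all $t\ge0$ once $\e$ is small. We assume this from now on.

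\subsection{The transport operator}
Let $\varpi(v)=\frac12(|v|^2-3)$. This is the multiplier that makes $g\mapsto\dv_v(vg)+\varpi g$ skew-symmetric in $\HH$.

\begin{lem}\label{lem:transport}
Let $J=[t_0,t_1]\subset[0,\infty)$.

\textup{(a)} Given $f(t_0)\in\E$ and $\F\in L^1(J;\E)$, the equation $(\TT+\e^{-2}\nu)f=\F$ has a unique solution in $\mathcal C(J;\E)$. It lies in $L^1(J;\E_1)$, its norm is absolutely continuous, and
\[
\ddt\|f\|_\E+\e^{-2}\|\nu f\|_\E\le q\,\xi\|f\|_\E+\|\F\|_\E .
\]

\textup{(b)} Given $g(t_0)\in\HH$ and $G\in L^1(J;\HH)$, the equation $(\TT+\xi\varpi+\e^{-2}\nu)g=G$ has a unique solution in $\mathcal C(J;\HH)$. Its squared norm is absolutely continuous, and
\[
\frac12\ddt\|g\|_\HH^2+\e^{-2}\|\sqrt\nu\,g\|_\HH^2=(G,g)_\HH .
\]
\end{lem}

\begin{proof}
Let $a(t)=\exp\int_{t_0}^t\xi$ and $h^\sharp(t,x,v)=h\big(t,\,x+\e^{-1}v\int_{t_0}^ta,\,a(t)v\big)$. Then
\[
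\partial_t\big(a^3f^\sharp\big)=a^3(\TT f)^\sharp,\qquad
\partial_t\big(a^{\frac32}(\M^{-\frac12}g)^\sharp\big)=a^{\frac32}\big(\M^{-\frac12}(\TT+\xi\varpi)g\big)^\sharp .
\]
For a.e.\ $v$, each equation is thus a linear ordinary differential equation in $H^m$ with damping $\e^{-2}\nu(av)$, solved by Duhamel's formula. Translations are isometries of $H^m$, so
\[
\|f\|_\E=\int\|a^3f^\sharp\|_{H^m}\jb{av}^q\dd v,\qquad\|g\|_\HH^2=\int\|a^{\frac32}(\M^{-\frac12}g)^\sharp\|_{H^m}^2\dd v .
\]
Differentiate the integrands in $t$, use $\partial_t\jb{av}^q\le q\xi\jb{av}^q$, and integrate in $(t,v)$. Continuity in time follows from dominated convergence and the strong continuity of translations and dilations.
\end{proof}

\subsection{Hypocoercive norm for the elastic problem}

\begin{lem}\label{lem:hypo}
For small $\e$ there is a norm $\tn\cdot$ on $\HH$, equivalent to $\|\cdot\|_\HH$ uniformly in $\e$, with the following property. Let $g,G_0,G_1\in\mathcal C([0,T];\HH)$ satisfy
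\[
(\TT+\xi\varpi)g=\e^{-2}\LL_0g+G_0+\e^{-1}G_1,\qquad\pi G_1=0 .
\]
Then, with $Z=\e^{-1}\|g^\perp\|_\HH$,
\[
\ddt\tn g^2+c\big(\|g\|_\HH+Z\big)^2\lesssim\|\PP g\|_\HH^2+\|g\|_\HH\|G_0\|_\HH+\big(\|g\|_\HH+Z\big)\|G_1\|_\HH .
\]
\end{lem}

\begin{proof}
Lemma \ref{lem:transport}(b) and Proposition \ref{prop:grad} give
\begin{equation}\label{eq:basic}
\frac12\ddt\|g\|_\HH^2+\lambda_0Z^2\le\|g\|_\HH\|G_0\|_\HH+Z\|G_1\|_\HH .
\end{equation}
Let $(\varrho,u,\vartheta)$ be the macroscopic fields of $g$, and let a tilde denote removal of the spatial mean. With $\mathcal J=(-\Delta_x)^{-1}\nabla_x$ and scalar products in $H^m$, put
\[
I(g)=\big(\mathcal Ju,\av{\bm Ag}\big)+\big(\mathcal J\vartheta,\av{\bm bg}\big)+\tfrac12\big(\mathcal J\varrho,u\big).
\]
Since $\mathcal J$ gains one derivative, each product is continuous when one of the two moments is in $H^m$ and the other in $H^{m-1}$.

Integrate the equation against polynomials $\varphi(v)$, using $\av{\varphi\LL_0g}=(g^\perp,\LL_0(\varphi\M))_{\HH_v}$. Write $\equiv$ for equality up to terms whose $H^{m-1}$ norm is at most a constant times
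\[
\Omega:=Z+\e\|g\|_\HH+\|G_0\|_\HH+\|G_1\|_\HH .
\]
We obtain $\e\partial_t\av{\varphi g}\equiv-\av{\varphi\,v\cdot\nabla_x\pi g}$, that is,
\begin{gather*}
\e\partial_t\varrho\equiv-\dv u,\qquad\e\partial_tu\equiv-\nabla(\varrho+\vartheta),\qquad\e\partial_t\vartheta\equiv-\tfrac23\dv u,\\
\e\partial_t\av{\bm Ag}\equiv-\big(\nabla u+\nabla u^{T}-\tfrac23\dv u\;\mathrm{Id}\big),\qquad\e\partial_t\av{\bm bg}\equiv-\tfrac52\nabla\vartheta .
\end{gather*}
The moments $\av{\bm Ag}$ and $\av{\bm bg}$ are $O(\|g^\perp\|_\HH)$ in $H^m$. So, by Plancherel's formula and with norms in $H^m$,
\begin{align*}
\e\ddt I(g)&\le-\|\tilde u\|^2-\tfrac52\|\tilde\vartheta\|^2+\tfrac12\|\tilde u\|^2-\tfrac12(\tilde\varrho,\tilde\varrho+\tilde\vartheta)+C\|g\|_\HH\Omega\\
&\le-\tfrac14\big(\|\tilde\varrho\|^2+\|\tilde u\|^2+\tfrac32\|\tilde\vartheta\|^2\big)+C\|g\|_\HH\Omega\\
&=-\tfrac14\big(\|g\|_\HH^2-\|\PP g\|_\HH^2-\e^2Z^2\big)+C\|g\|_\HH\Omega .
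\end{align*}
For small $\e$, Young's inequality bounds the last line by
\[
-\tfrac18\|g\|_\HH^2+C\big(Z^2+\|\PP g\|_\HH^2+\|g\|_\HH(\|G_0\|_\HH+\|G_1\|_\HH)\big).
\]
In view of \eqref{eq:basic}, we may take $\tn g^2=\|g\|_\HH^2+\kappa\e I(g)$ with a small fixed $\kappa>0$.
\end{proof}

\section{Nonlinear analysis}\label{sec:nonlin}

Throughout this section, $h\in\mathcal C([0,T];\E)\cap L^1(0,T;\E_1)$ solves \eqref{eq:h}, its datum $h_\ini$ satisfies \eqref{eq:norm1}, and
\begin{equation}\label{eq:small}
\sup_{[0,T]}\|h\|_\E\le\eta\le1 .
\end{equation}
Constants depend neither on $\eta$ nor, unless indicated, on $T$.

\subsection{The moment equations}
Let $(\varrho,u,\vartheta)$ be the macroscopic fields of $h$. Put $\wp=\varrho+\vartheta=\frac13\av{|v|^2h}$ and $E=\int_{\T^3}\wp\dd x$.

\begin{lem}\label{lem:mom}
One has
\begin{equation}\label{eq:mom}
\begin{aligned}
&\partial_t\varrho+\e^{-1}\dv u=0,\\
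&\partial_tu+\e^{-1}\nabla\wp+\e^{-1}\Dv\av{\bm Ah}=\xi u,\\
&\partial_t\wp+\tfrac53\e^{-1}\dv u+\tfrac23\e^{-1}\dv\av{\bm bh}=\xi\big(-2\varrho-(1+\g)\vartheta+\mathsf r\big),
\end{aligned}
\end{equation}
where $\|\mathsf r\|_{H^m}\lesssim\|h^\perp\|_\E+\e\|h\|_\E^2+\e^{2\beta-1}\xi^\beta$. Consequently
\begin{equation}\label{eq:E}
\|\PP h\|_\HH\lesssim|E|,\qquad|E'+(1+\g)\xi E|\le\xi\|\mathsf r\|_{H^m}.
\end{equation}
\end{lem}

\begin{proof}
Integrate \eqref{eq:h} against $1$, $v$ and $\frac13|v|^2$. Only the last right-hand side needs comment. The drift contributes $2\xi\wp$ to it. If $\mathcal N$ is a Maxwellian of density $\rho$, temperature $\theta$ and any mean velocity, then \eqref{def:a1} and scaling give
\[
\mathfrak c\iint\mathcal N(v)\mathcal N(v_*)|w|^{3+\g}\dd v\dd v_*=6\mathfrak a_1\rho^2\theta^{\frac{3+\g}2}.
\]
Differentiating at $\mathcal N=\M$, we find
\[
2\mathfrak c\iint\pi h(v)\,\M(v_*)|w|^{3+\g}\dd v\dd v_*=3\mathfrak a_1\big(4\varrho+(3+\g)\vartheta\big).
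\]
By \eqref{eq:Psi}, \eqref{eq:Psi2} and \eqref{eq:xi}, the term $\e^{-2}\LL_\ell\pi h$ thus contributes $-\xi(4\varrho+(3+\g)\vartheta)+O(\e^{2\beta}\xi^{1+\beta})$. Since $q\ge3+\g$, the terms $\e^{-2}\LL_\ell h^\perp$ and $\e^{-1}\Q_\ell(h,h)$ contribute $O(\xi\|h^\perp\|_\E)$ and $O(\e\xi\|h\|_\E^2)$. By Lemma \ref{lem:source}, $S_\e$ contributes $O(\e^{2\beta-1}\xi^{1+\beta})$. This proves \eqref{eq:mom}.

By \eqref{eq:norm1} and the first two equations, $\varrho$ and $u$ have zero mean at all times. Averaging the third equation gives \eqref{eq:E}.
\end{proof}

\subsection{Splitting of the equation}
Since $\pi\bar S=0$, Proposition \ref{prop:grad} shows that $\bar S$ lies in the range of $\LL_0$, and that $\mathcal C_c^\infty(\R^3)$ is a core for $\LL_0$. Approximate $-\LL_0^{-1}\bar S$ in the graph norm by functions $\chi=\chi_\e\in\mathcal C_c^\infty(\R^3)$. If this is done slowly enough, $\chi_\e$ is bounded in $\HH_v$ and
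\[
\delta_\e:=\e^{2\beta-1}+\|\LL_0\chi_\e+\bar S\|_\HH+\e\|\dv_v(v\chi_\e)\|_\E\longrightarrow0\qquad\text{as }\e\to0 .
\]
This choice does not depend on $h$. We take $\e$ so small that $\delta_\e\le1$, and write
\begin{equation}\label{eq:dec}
h=f+g+\e\xi\chi,
\end{equation}
where $g$ is defined by $g(0)=0$ and
\begin{equation}\label{eq:g}
(\TT+\xi\varpi)g=\e^{-2}\LL_0g+\e^{-2}\A f+\e^{-1}G_1,\qquad G_1=\Q_0(\pi h,\pi h)+\xi(\LL_0\chi+\bar S).
\end{equation}
Here $h$ is given and $f=h-\e\xi\chi-g$, so \eqref{eq:g} is a \emph{linear} equation for $g$. It is the equation of Lemma \ref{lem:transport}(b), perturbed by the bounded operator $\e^{-2}(K_0-\A)$ and with a source in $\mathcal C([0,T];\HH)$. Picard iteration gives a unique solution $g\in\mathcal C([0,T];\HH)$.

Hence $f\in\mathcal C([0,T];\E)\cap L^1(0,T;\E_1)$. Subtracting \eqref{eq:g} from \eqref{eq:h} and using \eqref{eq:xi}, we get
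\begin{equation}\label{eq:f}
(\TT+\e^{-2}\nu)f=\e^{-2}(K_\ell-\A)f+\F_1+\F_2+\F_3,
\end{equation}
where
\begin{align*}
\F_1&=\e^{-2}(\LL_\ell-\LL_0)(g+\e\xi\chi)+\xi\varpi g,\\
\F_2&=\big(S_\e-\e^{-1}\xi\bar S\big)-\e\xi^2\big(\dv_v(v\chi)-\g\chi\big),\\
\F_3&=\e^{-1}\Q_\ell(h+\pi h,h^\perp)+\e^{-1}(\Q_\ell-\Q_0)(\pi h,\pi h).
\end{align*}

\subsection{The \emph{a priori} estimate}

\begin{prop}\label{prop:apriori}
There is $\eta\in(0,1]$ such that, for all small $\e$, condition \eqref{eq:small} implies
\begin{equation}\label{eq:ap1}
\|h(t)\|_\E+\|g(t)\|_\HH\le C_*\big(\|h_\ini\|_\E+\delta_\e\big)(1+t)^{-\beta},\qquad0\le t\le T,
\end{equation}
and
\begin{equation}\label{eq:ap2}
\int_0^T\big(\|f\|_{\E_1}+\|g^\perp\|_\HH^2\big)\dd t\le C_T\,\e^2,\qquad\int_0^T\|\mathsf r\|_{H^m}\dd t\le C_T\,\delta_\e .
\end{equation}
Neither $\eta$, nor $C_*$, nor the threshold on $\e$ depends on $T$.
\end{prop}

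\begin{proof}
Set $\sigma=\delta_\e\xi^\beta$ and
\[
X=\|f\|_\E,\qquad Y=\big(\tn g^2+\sigma^2\big)^{\frac12},\qquad Z=\e^{-1}\|g^\perp\|_\HH,\qquad\D=\e^{-2}\|f\|_{\E_1}+Y+Z .
\]
Since $\beta\le1$, we have $\e\xi\le\delta_\e\xi\lesssim\sigma\le Y$. So \eqref{eq:dec} and Lemma \ref{lem:mom} give
\begin{equation}\label{eq:triv}
\|h\|_\E\lesssim X+Y,\qquad\|h^\perp\|_{\E_1}\lesssim\e(\D+\xi),\qquad\|\mathsf r\|_{H^m}\lesssim\e\D+\sigma .
\end{equation}

\smallskip\noindent
\textit{Step 1: the part $f$.} Lemma \ref{lem:diff} and \eqref{eq:xi} give $\|\F_1\|_\E\lesssim\xi Y$. Lemma \ref{lem:source} and the definition of $\delta_\e$ give $\|\F_2\|_\E\lesssim\xi\sigma$. Since $h+\pi h=2\pi h+h^\perp$, \eqref{eq:bil} and Lemma \ref{lem:diff} give
\[
\|\F_3\|_\E\lesssim\e^{-1}\|h\|_\E\|h^\perp\|_{\E_1}+\e\xi\|h\|_\E^2\lesssim\eta\D+\xi(X+Y).
\]
Applying Lemmas \ref{lem:transport}(a) and \ref{lem:split} to \eqref{eq:f}, we obtain
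\begin{equation}\label{eq:X}
X'+c\,\e^{-2}\|f\|_{\E_1}\lesssim\xi(X+Y)+\eta\D .
\end{equation}

\smallskip\noindent
\textit{Step 2: the part $g$.} We use Lemma \ref{lem:hypo} with $G_0=\e^{-2}\A f$. By \eqref{eq:Qmacro}, \eqref{eq:E} and \eqref{eq:dec}, we have $\pi G_1=0$ and
\[
\|G_0\|_\HH\lesssim\e^{-2}X,\qquad\|G_1\|_\HH\lesssim\eta(X+Y)+\sigma,\qquad\|\PP g\|_\HH^2\lesssim Y\big(|E|+X+\sigma\big).
\]
Moreover $\sigma$ decreases, $\sigma^2\le\sigma Y$ and $(Y+Z)X\lesssim\e^{-1}XY$. Therefore
\[
(Y^2)'+c(Y+Z)^2\lesssim Y\big(\e^{-2}X+|E|+\sigma\big)+(Y+Z)(\eta Y+\sigma).
\]
For small $\eta$, Young's inequality absorbs the last term up to $C\sigma^2$, and
\begin{equation}\label{eq:Y2}
(Y^2)'+c(Y+Z)^2\lesssim Y\big(\e^{-2}X+|E|+\sigma\big).
\end{equation}
Dividing by $Y>0$ gives
\begin{equation}\label{eq:Y}
Y'+c(Y+Z)\lesssim\e^{-2}X+|E|+\sigma .
\end{equation}

\smallskip\noindent
\textit{Step 3: two scalar inequalities.} Let $N=X+\kappa Y\le\D$. Choose $\kappa\in(0,1]$ so that the dissipation in \eqref{eq:X} absorbs $\kappa$ times the term $\e^{-2}X$ of \eqref{eq:Y}. Then fix $\eta$ so that $\eta\D$ is absorbed too. This gives $N'+c\D\lesssim\xi N+|E|+\sigma$. Since $C\xi\le\frac c2+C'\xi^2$, we arrive at
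\begin{equation}\label{eq:N}
N'+c\,\D\le C\big(\xi^2N+|E|+\sigma\big).
\end{equation}
On the other hand, \eqref{eq:E} and \eqref{eq:triv} give
\begin{equation}\label{eq:Eineq}
|E|'+(1+\g)\xi|E|\le C\xi\big(\e\D+\sigma\big).
\end{equation}

\smallskip\noindent
\textit{Step 4: conclusion.} We use the following comparison principle. If $y,a\ge0$ are functions and $b\ge0$ is a constant, then
\begin{equation}\label{eq:comp}
y'\le-a(t)(y-b)+C\xi^2y\quad\Longrightarrow\quad y\lesssim\max(y(0),b).
\end{equation}
Indeed, $y\exp(-C\int_0^t\xi^2)$ is non-increasing wherever it exceeds $b$, and $\int_0^\infty\xi^2<\infty$.

Let $\Lambda=|E|+\kappa'\xi N$. Take $\kappa'$ and then $\e$ so small that $C\kappa'\le\frac12$ and $C\e\le\frac12c\kappa'$, with the constants of \eqref{eq:N}--\eqref{eq:Eineq}. As $\xi'\le0$,
\[
\Lambda'+(\tfrac12+\g)\xi|E|+\tfrac c2\kappa'\xi N\le C\big(\xi^2\Lambda+\xi\sigma\big).
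\]
Using $(\frac12+\g)\xi\le\frac c2+C\xi^2$, we deduce $\Lambda'+(\frac12+\g)\xi\Lambda\le C(\xi^2\Lambda+\xi\sigma)$. Now $(\xi^{-\beta})'=\beta\g\,\xi^{1-\beta}$ and $\beta\le1$. So $y=\xi^{-\beta}\Lambda$ satisfies \eqref{eq:comp} with $a=\xi/2$ and $b=C\delta_\e$. Hence
\[
|E|\lesssim\mathcal K\,\xi^\beta,\qquad\mathcal K:=\|h_\ini\|_\E+\delta_\e .
\]
Insert this in \eqref{eq:N}. Then $y=\xi^{-\beta}N$ satisfies \eqref{eq:comp} with $a=c/2$ and $b=C\mathcal K$. Thus $N\lesssim\mathcal K\xi^\beta$, which is \eqref{eq:ap1}.

Integrating \eqref{eq:N} now bounds $\int_0^T\D\dd t$, and integrating \eqref{eq:Y2} then bounds $\int_0^TZ^2\dd t$. Together with \eqref{eq:triv}, this proves \eqref{eq:ap2}.
\end{proof}

\section{Cauchy theory and hydrodynamic limit}\label{sec:hydro}

\subsection{Cauchy theory}

\begin{proof}[Proof of Theorem \ref{theo:main}\,\textup{(i)}]
Let $t_0\ge0$ and $\|h_0\|_\E\le1$. On $J=[t_0,t_0+\tau]$, equip $\mathcal C(J;\E)\cap L^1(J;\E_1)$ with the complete norm
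\[
\|h\|_*=\sup_{t\in J}\Big(\|h(t)\|_\E+\e^{-2}\int_{t_0}^t\|\nu h\|_\E\Big).
\]
Let $\Gamma h$ be the solution, equal to $h_0$ at $t_0$, of
\[
(\TT+\e^{-2}\nu)\Gamma h=\e^{-2}K_\ell h+\e^{-1}\Q_\ell(h,h)+S_\e .
\]
Lemmas \ref{lem:transport}(a) and \ref{lem:split} and estimate \eqref{eq:bil} give
\begin{align*}
\|\Gamma h\|_*&\le e^{C\tau}\big(1+C_\e\tau+(\kappa_0+C_\e\tau)\|h\|_*+C\e\|h\|_*^2\big),\\
\|\Gamma h-\Gamma\bar h\|_*&\le e^{C\tau}\big(\kappa_0+C_\e\tau+C\e(\|h\|_*+\|\bar h\|_*)\big)\|h-\bar h\|_* .
\end{align*}
So for small $\e$ there is $\tau(\e)>0$, independent of $t_0$ and $h_0$, such that $\Gamma$ is a contraction of the ball of radius $2/(1-\kappa_0)$ whenever $\tau\le\tau(\e)$. Any solution with datum $h_0$ lies in this ball if $\tau$ is small enough. Solutions therefore exist, are unique and can be continued as long as $\|h\|_\E\le1$.

Take $\eta$ and $C_*\ge1$ from Proposition \ref{prop:apriori}. Choose $\alpha_0$ and $\e_0$ so that $C_*(\alpha_0+\delta_\e)\le\eta/2$ for $\e<\e_0$. By \eqref{eq:ap1} and continuity, $\|h_\e\|_\E$ never reaches $\eta$. The solution is thus global and satisfies \eqref{eq:decay}.
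\end{proof}

\subsection{Hydrodynamic limit}

\begin{proof}[Proof of Theorem \ref{theo:main}\,\textup{(ii)}]
Fix $T>0$, on which constants may now depend. We add an index $\e$ to the objects of Section \ref{sec:nonlin}, and set
\[
h^0_\e=f_\e,\qquad h^1_\e=g_\e+\e\xi\chi_\e,\qquad j_\e=\e^{-1}g_\e^\perp-\tfrac12\big((\pi h_\e)^2/\M\big)^\perp .
\]
Proposition \ref{prop:apriori} gives the bound on $h^0_\e$. It also shows that, along a subsequence, $g_\e$ and $h^1_\e$ converge weakly-$*$ in $L^\infty(0,T;\HH)$ to some $\bm h=\pi\bm h$, and $j_\e$ converges weakly in $L^2(0,T;\HH)$ to some $j=j^\perp$. The macroscopic fields of $h_\e$ converge weakly-$*$ in $L^\infty(0,T;H^m)$ to those of $\bm h$, which we call $(\varrho,u,\vartheta)$.

\smallskip\noindent
\textit{Step 1: constraints and fluxes.} By \eqref{eq:Qmacro}, equation \eqref{eq:g} reads
\[
\LL_0j_\e=\e(\TT+\xi\varpi)g_\e-\e^{-1}\A f_\e-\xi(\LL_0\chi_\e+\bar S).
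\]
Passing to the limit in distributions gives $K_0j-\nu j=v\cdot\nabla_x\bm h$. So for a.e.\ $(t,x)$, $j$ lies in the domain of $\LL_0$ and $\LL_0j=v\cdot\nabla_x\bm h$. In particular $\pi(v\cdot\nabla_x\bm h)=0$, that is, $\dv u=0$ and $\nabla(\varrho+\vartheta)=0$. By \eqref{eq:E}, \eqref{eq:ap2} and \eqref{eq:norm2}, $E_\e\to0$ uniformly on $[0,T]$. Hence $\varrho+\vartheta=0$.

It follows that $j=\LL_0^{-1}\big((\bm A:\nabla u+\bm b\cdot\nabla\vartheta)\M\big)$. The $O(3)$-invariance of $\LL_0$ and \eqref{def:nu} then give
\begin{equation}\label{eq:laws}
\av{\bm Aj}=-\nu_0(\nabla u+\nabla u^T),\qquad\av{\bm bj}=-\tfrac52\nu_1\nabla\vartheta .
\end{equation}
Now compute the Gaussian moments of $(\pi h_\e)^2/\M$, and recall that $\chi_\e$ does not depend on $x$. We find
\begin{equation}\label{eq:flux}
\begin{aligned}
\e^{-1}\Dv\av{\bm Ah_\e}&=\Dv\big(u_\e\otimes u_\e-\tfrac13|u_\e|^2\mathrm{Id}+\av{\bm Aj_\e}\big)+O(\e),\\
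\e^{-1}\dv\av{\bm bh_\e}&=\dv\big(\tfrac52u_\e\vartheta_\e+\av{\bm bj_\e}\big)+O(\e),
\end{aligned}
\end{equation}
where the errors come from $\e^{-1}f_\e$. Here and below, $O(\e)$ refers to the norm of $L^1(0,T;L^2)$. The main terms in \eqref{eq:flux} are bounded in $L^2(0,T;L^2)$.

\smallskip\noindent
\textit{Step 2: the slow variables.} Let $\zeta_\e=\frac35\wp_\e-\varrho_\e=\frac15\av{(|v|^2-5)h_\e}$. By \eqref{eq:mom},
\begin{equation}\label{eq:slow}
\begin{aligned}
\partial_t\mathcal Pu_\e+\e^{-1}\mathcal P\Dv\av{\bm Ah_\e}&=\xi\,\mathcal Pu_\e,\\
\partial_t\zeta_\e+\tfrac25\e^{-1}\dv\av{\bm bh_\e}&=\tfrac35\xi\big(-2\varrho_\e-(1+\g)\vartheta_\e+\mathsf r_\e\big).
\end{aligned}
\end{equation}
The functions $\mathcal Pu_\e$ and $\zeta_\e$ are bounded in $H^m$. By \eqref{eq:flux} and \eqref{eq:ap2}, their increments between times $t$ and $t'$ are at most $C|t-t'|^{1/2}+C\delta_\e$ in $L^2$. By the Arzel\`a--Ascoli theorem,
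\[
\mathcal Pu_\e\to u,\qquad\zeta_\e\to\vartheta\qquad\text{in }\mathcal C([0,T];L^2).
\]
This gives the continuity in time and the initial values of the limit.

\smallskip\noindent
\textit{Step 3: acoustic waves.} We have $u_\e=\mathcal Pu_\e+z_\e$ and $\vartheta_\e=\zeta_\e+\frac25\wp_\e$, where $z_\e$ is a gradient. Both $z_\e$ and $\wp_\e$ are uniformly bounded and tend weakly to $0$. By \eqref{eq:mom} and \eqref{eq:flux},
\[
\e\partial_tz_\e+\nabla\wp_\e=O(\e),\qquad\e\partial_t\wp_\e+\tfrac53\dv z_\e=O(\e).
\]
As in \cite{LM}, we combine these equations with $\Dv(z_\e\otimes z_\e)=\frac12\nabla|z_\e|^2+z_\e\dv z_\e$ to get
\begin{align*}
\Dv(z_\e\otimes z_\e)&=\nabla\big(\tfrac12|z_\e|^2-\tfrac3{10}\wp_\e^2\big)-\tfrac35\e\,\partial_t(\wp_\e z_\e)+O(\e),\\
\dv(\wp_\e z_\e)&=-\tfrac12\e\,\partial_t\big(|z_\e|^2+\tfrac35\wp_\e^2\big)+O(\e).
\end{align*}
So $\mathcal P\Dv(z_\e\otimes z_\e)$ and $\dv(\wp_\e z_\e)$ tend to $0$ in distributions. Every other product in $u_\e\otimes u_\e$ and $u_\e\vartheta_\e$ has a strongly convergent factor. Therefore
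\[
\mathcal P\Dv(u_\e\otimes u_\e)\to\mathcal P(u\cdot\nabla u),\qquad\dv(u_\e\vartheta_\e)\to u\cdot\nabla\vartheta .
\]
We can now pass to the limit in \eqref{eq:slow}, using \eqref{eq:laws}, \eqref{eq:flux} and $\varrho=-\vartheta$:
\[
\partial_tu+\mathcal P(u\cdot\nabla u)-\nu_0\Delta u=\xi u,\qquad
\partial_t\vartheta+u\cdot\nabla\vartheta-\nu_1\Delta\vartheta=\tfrac35(1-\g)\xi\vartheta .
\]
This is \eqref{eq:NSF} with $\ts=1$.
\end{proof}

\section{About Haff's law and the decay rate}\label{sec:haff}

By \eqref{eq:scal}, \eqref{eq:decay} and the embedding $H^m\hookrightarrow L^\infty$,
\[
V_\e(t)^2\int_{\R^3}F_\e(t,x,v)|v|^2\dd v=3+O(\e)\qquad\text{uniformly in }(t,x).
\]
For small $\e$ this yields the local and global Haff laws of \cite[Theorem 1.4]{ALT}.

Finally, the exponent in \eqref{eq:decay} cannot be improved when $\beta<1$. Suppose that $\bar\g<2\g$ and that $\re(r)=1-\mathfrak a_0r^\g+c_1r^{\bar\g}+o(r^{\bar\g})$ as $r\to0$, with $c_1\ne0$. Fix $\e$. By \eqref{eq:Psi} and dominated convergence, $\frac13\av{|v|^2S_\e}\sim c_2\xi^{1+\beta}$ as $t\to\infty$, with $c_2\neq0$. The proof of Lemma \ref{lem:mom} shows that $E'=\frac13\av{|v|^2S_\e}+O(\xi\|h_\e\|_\E)$. If $\|h_\e\|_\E$ were $o(\xi^\beta)$, then $E'\sim c_2\xi^{1+\beta}$ and $E\to0$, so $E\sim-c_2\xi^\beta/(\beta\g)$. This contradicts $|E|\lesssim\|h_\e\|_\E$.

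\end{document}
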